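\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Ghost-free false vacuum bubbles with nonminimal coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the stability of expanding false vacuum bubbles whose thin wall separates two values of a nonminimally coupled scalar field. Gravitational waves are kept on both sides of the wall. Every bubble of non-negative tension that expands forever into the true vacuum turns out to carry a ghost. We find a second family without a ghost, in which the Planck mass is larger outside and the tension lies below a negative threshold. For every mass from zero up to a sharp critical value, its wall bounces at a finite radius and its ripples are not superluminal. With an asymptotically flat exterior these bubbles are geodesically complete and linearly stable, with a bound that is uniform in the multipole number.
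\end{abstract}

\section{Introduction}

Must a false vacuum bubble that avoids the initial singularity be unstable? And if not, how heavy can it be? In Einstein gravity an inflating bubble in asymptotically flat space is hidden behind a horizon \cite{bgg}, and the null energy condition forces a singularity into its past \cite{fg}. Lee, Lee, Lee, Nam and Park \cite{source} found a way out. A nonminimal coupling gives the two vacua different Planck masses, and for sample parameters they obtained thin walls that bounce and then expand into the true vacuum. Such walls violate the null energy condition, so one has to ask whether they contain a ghost. Their perturbations were not examined.

The construction was extended to Brans--Dicke theory in Ref.~\cite{bd}. Smooth solutions were obtained in Ref.~\cite{kim}, but those are true vacuum bubbles in the Einstein frame. Other approaches use exotic fields \cite{hansen} or Galileons \cite{rubakov}. Instantons with negative tension were studied in Ref.~\cite{marvel}.

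Wall fluctuations have been analyzed on a fixed spacetime \cite{gv,aj}. Gravitational waves have been included for $O(3,1)$ symmetric walls \cite{kif} and for static shells \cite{shells}, with one Newton constant on both sides. Unequal Planck masses occur in five-dimensional braneworlds, where a ghost was reported for de Sitter branes whenever the bulk volume is infinite \cite{kps}. We know of no earlier proof of stability for a nonsingular bubble of the kind found in Ref.~\cite{source}.

We work in the thin-wall model of Ref.~\cite{source}, with arbitrary parameters. Let $F$ be the ratio of the exterior to the interior squared Planck mass, $\sigma$ the tension, $M$ the mass, and $3A_\pm$ the cosmological constants. The interior is the false vacuum, with $A_->0$ and $A_->A_+$. For bubbles that expand forever into the true vacuum we show the following.
\begin{enumerate}
\item[(i)] If $\sigma\ge0$ or $F\le1$, the wall carries a ghost. This includes all the expanding solutions of Ref.~\cite{source}. Ghost-free bubbles exist if and only if
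\begin{equation}
F>1,\qquad \tfrac12\kappa\sigma<-\sqrt{(F^2-1)(A_--A_+)} ,\label{cond}
\end{equation}
where $\kappa=8\pi G$.
\item[(ii)] A ghost-free wall bounces at a finite radius and has no superluminal ripples if and only if $0\le M<M_c$, with $M_c$ given by Eq.~(\ref{mc}).
\item[(iii)] The bubbles in (ii) are timelike and null geodesically complete if $A_+\le0$ or $M=0$.
\item[(iv)] They are linearly stable for $A_+\ge0$, in the sense of Eqs.~(\ref{bound}) and (\ref{shape}).
\end{enumerate}
All four statements apply to an asymptotically flat exterior.

Section 2 gives the junction conditions and their perturbation. In Sec.~3 we reduce them to one equation for the wall and derive (i). Section 4 treats the trajectories according to the mass and proves (ii) and (iii). Statement (iv) is proved in Sec.~5, and Sec.~6 discusses the results and their limits.

\section{The junction conditions and their perturbation}

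As in Refs.~\cite{source,bd}, the scalar is held at its vacuum value $\Phi_\pm$ on each side. Put $F_\pm=1-\xi\kappa\Phi_\pm^2>0$ and $\Phi_-=0$, so that $F_-=1$ and $F_+=F$. The action is
\begin{equation}
S=\sum_\pm\frac{F_\pm}{2\kappa}\int_{{\cal M}^\pm}\!\sqrt{-g}\,(R-6A_\pm)
+\oint_\Sigma\sqrt{-\gamma}\left(\frac{K_--FK_+}{\kappa}-\sigma\right).
\end{equation}
The unit normal $n$ points from the interior $(-)$ to the exterior $(+)$. We write $[X]=X_+-X_-$, and a factor $F$ inside a bracket stands for $F_\pm$. The induced metric $\gamma_{ij}$ is continuous, and
\begin{equation}
[FK^i{}_j]=-s\,\delta^i_j,\qquad s=\kappa\sigma/2 .\label{junc}
\end{equation}

The background metrics are $-f_\pm dt^2+dr^2/f_\pm+r^2d\Omega^2$, with
\[
f_-=1-A_-r^2,\qquad f_+=1-A_+r^2-\mu/r,\qquad \mu=2GM .
\]
Let $r(\tau)$ be the wall radius as a function of proper time, and set $z=1/r$, $D=A_--A_+>0$ and $x_\pm=K^\theta_{\pm\,\theta}$. Then
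\[
r^2x_\pm^2=\dot r^2+f_\pm,\qquad K^\tau{}_\tau=\frac{d(rx)}{dr}=x-zx_z .
\]
The bubble expands \emph{into the true vacuum} if $r\to\infty$ with $x_+>0$, which is the case $\epsilon_+=+1$ of Ref.~\cite{source}. The background equations are
\begin{equation}
x_--Fx_+=s,\qquad x_-^2-x_+^2=\mu z^3-D .\label{bg}
\end{equation}
Stability will be decided by the quantity
\begin{equation}
\Delta=y_--y_+,\qquad y_\pm=x_\pm/F_\pm .
\end{equation}
For $F\ne1$ the solution of Eq.~(\ref{bg}) is
\begin{equation}
F^2\Delta^2=s^2+(F^2-1)(\mu z^3-D),\quad
x_-=\frac{F^2\Delta-s}{F^2-1},\quad x_+=\frac{F(\Delta-s)}{F^2-1}.\label{sol}
\end{equation}
The two signs of $\Delta$ give two branches.

We now perturb with a harmonic $Y$ of degree $\ell\ge2$, and put $L=\ell(\ell+1)$ and $m=L-2$. Indices $a,b$ refer to the $(t,r)$ plane, $A,B$ to the sphere, and $r_a=\nabla_ar$. In each region we use the Regge--Wheeler gauge and the master variables of Kodama and Ishibashi \cite{ki}, which describe all vacuum perturbations for any cosmological constant. In the bulk formulas $\mu$ is set to zero in the interior.

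For even parity, $\delta g_{ab}=h_{ab}Y$ with $h^a{}_a=0$, and $\delta g_{AB}=r^2k\,Y\Omega_{AB}$. With $H=m+3\mu z$ and $\Theta=H\Psi$, Eqs.~(3.11) and (3.14) of Ref.~\cite{ki} can be written as
\begin{align}
Hk&=r^a\nabla_a\Theta+L\Theta/2r,\label{k}\\
Hh_{ab}&=r\nabla_a\nabla_b\Theta+2r_{(a}\nabla_{b)}\Theta-mk\,g_{ab},\label{h}\\
r^2\Box\Psi&=V\Psi,\qquad V=mL/H+r^2H\,\Box(1/H).\label{master}
\end{align}
Differentiating Eq.~(\ref{k}), and using Eq.~(\ref{h}) and $rf'-2f+L=H$, we get
\begin{equation}
2r\nabla_ak-2h_{ab}r^b=\nabla_a\Theta .\label{grad}
\end{equation}

Let the wall be displaced by $\pi_\pm Y$ along $n$. Continuity of the $\tau A$ and trace-free $AB$ parts of $\gamma_{ij}$ makes the tangential displacements equal on the two sides, so a reparametrization removes them. What remains is
\begin{gather*}
\delta\gamma_{\tau\tau}=(h_{\tau\tau}-2K^\tau{}_\tau\pi)Y,\qquad
\delta\gamma_{AB}=r^2(k+2x\pi)Y\Omega_{AB},\\
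\delta K_{AB}^{\rm TF}=-\pi(D_AD_BY)^{\rm TF},\qquad
\delta K_{\tau A}=-b\,D_AY,
\end{gather*}
where $b=\dot\pi-\dot r\pi/r+h_{\tau n}/2$. The variation of $\frac12K^A{}_A$ is $Y$ times
\begin{align*}
\delta x&=\tfrac12\nabla_nk-\tfrac12xh_{nn}+\frac{\dot r}{r}(h_{\tau n}+\dot\pi)
+\Big(\frac{f'}{2r}-x^2+\frac{L}{2r^2}\Big)\pi\\
&=\frac{\nabla_n\Theta}{4r}+\frac{H\pi}{2r^2}+\frac{\dot r}{r}\,b ,
\end{align*}
where the second line uses Eq.~(\ref{grad}). The trace-free part of Eq.~(\ref{junc}) says that $p=F_\pm\pi_\pm$ is the same on both sides. Continuity of $\gamma_{ij}$ and the conditions $[Fb]=[F\delta x]=0$ then give
\begin{equation}
[k]=2\Delta p,\qquad [h_{\tau\tau}]=-2(\Delta-z\Delta_z)p,\qquad
[F\nabla_n\Theta]=-6\mu z^2p .\label{three}
\end{equation}
These contain all the even junction conditions as long as the function $H_0$ of Eq.~(\ref{H0}) is nonzero. Indeed, the last one states that $[F\delta x]=(\dot r/r)[Fb]$. The two Codazzi identities then give $H_0[Fb]=0$, and after that $[F\delta K^\tau{}_\tau]=0$.

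For odd parity, $\delta g_{aA}$ is $\epsilon_{ab}\nabla^b(r\Psi)$ times an axial harmonic, and Eq.~(\ref{master}) holds with $V=L-3\mu z$ \cite{ki}. The wall is not displaced. We have $\delta\gamma_{\tau A}\propto\nabla_n(r\Psi)$, $\delta K^\tau{}_A\propto m\Psi/r$ and $\delta K^A{}_B\propto\partial_\tau(r\Psi)$. The junction conditions are therefore
\begin{equation}
[F\Psi]=0,\qquad[\nabla_n(r\Psi)]=0 .\label{odd}
\end{equation}

\section{Dynamics of the perturbed wall}

We introduce the conformal time $dT=d\tau/r$ on the wall, and the derivative $\partial_\nu=r\nabla_n$. For even parity define
\[
P_\pm=\frac{\partial_T\Theta_\pm}{H_\pm},\qquad Q_\pm=\frac{F_\pm\partial_\nu\Theta_\pm}{H_\pm},\qquad
j=[\Psi],\qquad v=[P].
\]
Then $j_T=v-3\mu z_T\Psi_+/H_+$. On each side of the wall, Eqs.~(\ref{k}) and (\ref{h}) become
\begin{equation}
k=z_TP+yQ+\frac{Lz}{2}\Psi,\qquad
\frac{h_{\tau\tau}}{z}=P_T+\Big(y_z-\frac{H_z}{H}y\Big)Q+\frac{mL}{2H}\Psi .\label{kh}
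\end{equation}
With $W=z_Tv+Lzj/2$, the first and last conditions in Eq.~(\ref{three}) read
\begin{equation}
2\Delta p=W+[yQ],\qquad[HQ]=-6\mu zp .\label{p}
\end{equation}
The combination
\begin{equation}
H_0=H_\pm+3\mu zy_\pm/\Delta=m+3\mu zy_-/\Delta\label{H0}
\end{equation}
has the same value on both sides, where now $\mu$ is the exterior value. Eliminating $p$ gives
\begin{equation}
[Q]=-\frac{3\mu zW}{\Delta H_0}.\label{jumpQ}
\end{equation}

The remaining condition is $[h_{\tau\tau}]+(1-z\Delta_z/\Delta)[k]=0$. In it $Q_\pm$ has the coefficient
\[
B=zy_z-zyH_z/H+(1-z\Delta_z/\Delta)y ,
\]
and $[B]=-\Delta H_0/H_+$. Writing $[BQ]=[B]Q_-+B_+[Q]$, we obtain the equation of the wall,
\begin{equation}
Q_-=a\left\{(zv)_T+c_s^2Lzj+{\cal R}\right\},\qquad
a=\frac{H_+}{\Delta H_0},\qquad c_s^2=1-\frac{z\Delta_z}{2\Delta},\label{wall}
\end{equation}
where
\[
{\cal R}=-\frac{z\Delta_z}{\Delta}z_Tv-\frac{3\mu z^2L}{2H_+}\Psi_++B_+[Q].
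\]
No approximation has been made. For large $\ell$ we have $a\to1/\Delta$, and
\begin{equation}
|[Q]|\lesssim z|v|/L+z^2|j|,\qquad |{\cal R}|\lesssim z(|v|+|j|+|\Psi_+|).\label{small}
\end{equation}
Here and below, $\lesssim$ and $O(\cdot)$ hide constants that depend only on the background, and not on $\ell$.

Thus $j$ is an oscillator driven by the gravitational waves, and its ripples travel along the wall with speed $c_s$. Its energy is
\begin{equation}
e=\tfrac12az\,(v^2+c_s^2Lj^2).\label{e}
\end{equation}
Multiplying Eq.~(\ref{wall}) by $v$ gives
\begin{equation}
e_T=Q_-v+\frac{z_T}{z}e-az_Tv^2+O(|e|+j^2+\Psi_+^2).\label{eT}
\end{equation}
The waves have positive energy. To leading order in $L$ they lose it to the wall at the rate $[QP]\simeq Q_-v$. This fixes the normalization of $e$ and, in particular, its sign. For $\Delta<0$ the ripples have negative kinetic energy, so the wall carries a ghost. We call a bubble \emph{ghost-free} if $\Delta$ is positive and stays away from zero as $r\to\infty$.

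For $M=0$ the sign can also be read from an action. Then $[Q]={\cal R}=0$ and $c_s=1$, and the even parity equations are exactly the Euler--Lagrange equations of
\[
-\sum_\pm\frac{F_\pm}{2}\int d^2x\sqrt{-g}\Big((\nabla\Psi)^2+\frac{L}{r^2}\Psi^2\Big)
+\int dT\,\frac{z}{2\Delta}\,(j_T^2-Lj^2).
\]
There are two simple checks. For $F=1$ we have $\Delta=\kappa\sigma/2$, and the criterion is the usual positivity of the tension. For $M=0$ with the source $Q$ dropped, Eq.~(\ref{wall}) is Legendre's equation in $\sin T$. Equation (\ref{p}) then gives $p\propto\cos^3T\,d^2j/d(\sin T)^2$, which are the wall modes of Ref.~\cite{gv}.

We can now derive (i). At $z=0$, Eq.~(\ref{bg}) gives $x_+^2=x_-^2+D$, so $x_+>|x_-|$ for a bubble that expands into the true vacuum. If $\Delta\ge0$ there, then
\[
x_+/F\le x_-<x_+ .
\]
This forces $F>1$ and $s=x_--Fx_+<0$. Hence every such bubble with $\sigma\ge0$ or $F\le1$ lies on the branch $\Delta<0$, whatever its mass. The solutions of Ref.~\cite{source} have $\sigma>0$, so they carry a ghost.

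If $\Delta>0$ at $z=0$, Eq.~(\ref{sol}) also requires $s^2>(F^2-1)D$, and we arrive at the condition (\ref{cond}). Conversely, under (\ref{cond}) the positive root of Eq.~(\ref{sol}) is
\begin{equation}
\Delta=\Delta_\infty\sqrt{1+w},\qquad
\Delta_\infty=\frac{\sqrt{s^2-(F^2-1)D}}{F},\qquad
w=\frac{(F^2-1)\mu z^3}{F^2\Delta_\infty^2},\label{branch}
\end{equation}
and it has $x_\pm>0$. The speed of the ripples is
\begin{equation}
c_s^2=\frac{4+w}{4(1+w)} .\label{cs}
\end{equation}
This branch needs $\xi<0$, but $F-1$ and $|\sigma|$ can be arbitrarily small. We stay on it from now on.

\section{The trajectories of ghost-free walls}

The motion of the wall is governed by
\begin{equation}
z_T^2=\frac{\dot r^2}{r^2}=x_-(z)^2+A_--z^2 .\label{motion}
\end{equation}
Let $x_\infty=(F^2\Delta_\infty-s)/(F^2-1)$ be the value of $x_-$ at $z=0$. The right-hand side is positive there, so there is always a trajectory that reaches $r=\infty$. We follow it backwards.

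\subsection{Zero mass}

Here $x_-=x_\infty$ and $c_s=1$, and
\begin{equation}
r=r_0\cosh(\tau/r_0),\qquad r_0=(x_\infty^2+A_-)^{-1/2}.
\end{equation}
The wall bounces inside the de Sitter horizon of the interior and later grows beyond it. The exterior is exactly de Sitter, Minkowski or anti-de Sitter space.

\subsection{Positive mass}

Now $w>0$, so $1/4<c_s^2<1$. As $z$ runs from $0$ to $\infty$, $x=x_-$ increases from $x_\infty$ to $\infty$. By Eq.~(\ref{bg}), $\mu z^3=N(x)$ with $N(x)=D+x^2-(x-s)^2/F^2$. Equation (\ref{motion}) becomes
\begin{equation}
z_T^2=z^2\left\{\Big(\frac{\mu}{\mu_*(x)}\Big)^{2/3}-1\right\},\qquad
\mu_*(x)=\frac{N(x)}{(x^2+A_-)^{3/2}} .
\end{equation}
The roots of $N$ are $x_\infty$ and $x_1=(-F^2\Delta_\infty-s)/(F^2-1)$, and $|x_1|<x_\infty$. For $x>x_\infty$ the function
\[
\frac{xN'}{N}=\frac{x}{x-x_1}+\frac{x}{x-x_\infty}
\]
therefore decreases from $\infty$ to $2$, while $3x^2/(x^2+A_-)$ increases to $3$. Hence $\mu_*$ has exactly one critical point, its maximum
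\begin{equation}
2GM_c=\max_{x>x_\infty}\frac{D+x^2-(x-s)^2/F^2}{(x^2+A_-)^{3/2}} .\label{mc}
\end{equation}

For $M<M_c$ the first zero of $z_T^2$ is simple, and the wall bounces at a radius $r_0$. There $f_+=r_0^2x_+^2>0$, so the wall always stays outside the black hole horizon. For $M=M_c$ the zero is double, and the wall leaves a static configuration in the infinite past. For $M>M_c$ there is no zero, and the wall starts from $r=0$.

As an example take $A_+=0$, $F=2$ and $s=-2\sqrt{A_-}$, in units with $A_-=1$. Then $\Delta_\infty=1/2$ and $x_\infty=4/3$, and the massless bubble has $r_0=3/5$. Evaluating $\mu_*$ at $x=3$ shows that $2GM_c>0.118$.

\subsection{Negative mass}

Here $-1<w<0$ along the trajectory. There is no ghost, but Eq.~(\ref{cs}) gives $c_s>1$ at every finite radius. This completes the proof of (ii).

\subsection{Geodesic completeness}

Let $0\le M<M_c$. The metric is Lipschitz at the wall. Geodesics are continued through it as $C^1$ curves \cite{steinbauer}, and they may also run along it. The connection is bounded near any compact part of the wall, so no causal geodesic ends there.

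If $A_+\le0$ or $M=0$, a causal geodesic that eventually stays in one vacuum region is complete, since the Schwarzschild singularity has been cut out. One that eventually stays in the wall is also complete, since $d\tau/d\lambda$ is bounded along it. By time symmetry, it remains to exclude infinitely many excursions from the wall at late times.

Radial light rays cross the wall at most twice. For any other geodesic let $J$ be the angular momentum, and let $\epsilon=1$ if it is timelike and $\epsilon=0$ if it is null. Put $q^2=\epsilon+J^2/r^2$. At the wall the $(t,r)$ part of its tangent is $q(\cosh\theta\,\partial_\tau+\sinh\theta\,n)$. Its Killing energy, which is conserved during an excursion, and its radial velocity are
\[
{\sf E}=q(rx\cosh\theta+\dot r\sinh\theta),\qquad
\frac{dr}{d\lambda}=\frac{\partial{\sf E}}{\partial\theta}.
\]
When $\dot r>0$ and $dr/d\lambda>0$, the difference ${\sf E}-U$ thus has the sign of $\theta$, where $U=x\sqrt{\epsilon r^2+J^2}$.

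For timelike geodesics $U$ increases strictly at large $r$, since $x_\pm={\rm const}+O(r^{-3})$. An interior excursion starts with $\theta\le0$ and ends with $\theta\ge0$. At late times it has $dr/d\lambda>0$, because $f_-<0$. It would give ${\sf E}\le U_{\rm start}<U_{\rm end}\le{\sf E}$, which is impossible. So an entry into the interior is final.

For null geodesics and $M>0$, $U$ decreases strictly. An exterior excursion starts with $dr/d\lambda>0$, and this sign persists for $r>3\mu/2$. It would give ${\sf E}\ge U_{\rm start}>U_{\rm end}\ge{\sf E}$. So an exit from the bubble is final.

In both cases, an infinite sequence of excursions would have to lie on the other side, with $\theta=0$ at both ends. Each would require $U_{\rm start}=U_{\rm end}$, contrary to strict monotonicity. Finally, for null geodesics and $M=0$, the same inequalities force $\theta=0$. A null geodesic tangent to the umbilic wall stays in it. This proves (iii).

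For $A_+>0$ and $M>0$ the exterior still contains the usual second black hole beyond the cosmological horizon, which is why that case is left out.

\section{Stability of the expanding bubble}

Let $0\le M<M_c$ and $A_+\ge0$, and put the bounce at $T=0$. We follow a smooth perturbation of finite energy to the future; the past is the same by time reversal. We use the standard vector field method. Since $H_0\ge m$, the bounds (\ref{small}) hold for all $\ell\ge2$, and $a$ and $c_s^2$ lie between positive constants.

By Eq.~(\ref{motion}), $z(T)$ is smooth and decreases to a simple zero at a finite time $T_\infty$. In terms of the retarded time $u$ of either side, the rescaled metric of the $(t,r)$ plane is
\[
\hat g=z^2g=-z^2f\,du^2+2\,du\,dz ,
\]
which is smooth at $z=0$. On the wall $u_T=1/(x-z_T)$. The wall is therefore a smooth timelike curve of $\hat g$ up to and including $z=0$. The master equation is $\hat\Box\Psi=V\Psi$, with $V-L$ bounded uniformly in $\ell$.

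We extend $T$ off the wall as a smooth time function. Inside, $\hat g=(-d\hat t^{\,2}+d\chi^2)/\sin^2\chi$ with the center at $\chi=0$, and we use the slices of constant $\hat t$. Outside we use the outgoing light cones, tilted slightly so that they are spacelike. They end on $z=0$, which is null or spacelike because $A_+\ge0$. The slices $0\le T<T_\infty$ cover the whole future of the initial slice.

The tensor
\[
{\cal T}_{ab}=F_\pm\left\{\partial_a\Psi\partial_b\Psi-\tfrac12\hat g_{ab}\big((\partial\Psi)^2+L\Psi^2\big)\right\}
\]
obeys the dominant energy condition, and its divergence is $F_\pm(V-L)\Psi\partial_b\Psi$. Put $\varepsilon=L^{-1/2}$. Choose smooth future timelike vector fields $X_\pm$, with bounds independent of $\ell$, such that on the wall
\[
X_+=\partial_T,\qquad X_-=\partial_T-\varepsilon\partial_\nu ,
\]
and such that $X_-$ is the Killing field $\partial_{\hat t}$ near the center. Let $E(T)$ be the total flux of ${\cal T}_{ab}X^b$ through a slice. It is equivalent to the integral of $|\partial\Psi|^2+L\Psi^2$, the sum of the squared derivatives and the centrifugal term.

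Away from the center the closure of the region is compact, so the bulk terms in $E_T$ are $O(E)$. The flux through $z=0$ only removes energy. For even parity, $P_-=\partial_T\Psi_-$ and $Q_-=\partial_\nu\Psi_-$. The quantities $P_+$ and $Q_+$ differ from $\partial_T\Psi_+$ and $F\partial_\nu\Psi_+$ by $O(|\Psi_+|/L)$. The divergence theorem gives
\begin{align}
E_T\le{}&CE-Q_-v-[Q](P_-+v)+\frac CL|\Psi_+|\big(|P_+|+|Q_+|+|\Psi_+|\big)\nonumber\\
&-\frac\varepsilon2(P_-^2+Q_-^2)+\frac\varepsilon2L\Psi_-^2 ,\label{ET}
\end{align}
where all terms except $CE$ are evaluated on the wall.

Define the total energy
\begin{equation}
{\cal E}=E+e+j^2 .
\end{equation}
It is positive because $\Delta>0$. The trace inequality on the interior slice, together with Eqs.~(\ref{small}) and (\ref{e}), gives
\begin{equation}
\varepsilon L\Psi_-^2\lesssim E,\quad \Psi_+^2\lesssim{\cal E},\quad
v^2\lesssim\frac{e}{z},\quad \frac{[Q]^2}{\varepsilon}+|[Q]v|\lesssim e .\label{aux}
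\end{equation}

We now add Eqs.~(\ref{eT}) and (\ref{ET}) and the derivative of $j^2$. The terms $Q_-v$ cancel. Since $z_T\le0$, the terms in Eq.~(\ref{eT}) that contain $z_T$ sum to at most $|z_T|e/z$. Substitute $P_+=P_-+v$ and $Q_+=Q_-+[Q]$. By the Cauchy--Schwarz inequality, the terms linear in $P_-$ and $Q_-$ are absorbed by half of the negative term in Eq.~(\ref{ET}). The cost is $C([Q]^2+\Psi_+^2/L^2)/\varepsilon\lesssim{\cal E}$. By Eq.~(\ref{aux}), $|\Psi_+v|$ and $(j^2)_T$ are $O(z^{-1/2}{\cal E})$, and everything else is $O({\cal E})$. Hence
\begin{equation}
{\cal E}_T+\frac\varepsilon4(P_-^2+Q_-^2)\le\Big(\frac{|z_T|}{z}+\frac{C}{\sqrt z}\Big){\cal E}.
\end{equation}
We multiply by $z$. The integral $\int_0^{T_\infty}z^{-1/2}dT$ is finite, so Gronwall's inequality gives, for all $T<T_\infty$,
\begin{equation}
\frac{{\cal E}(T)}{r(T)}+\varepsilon\int_0^Tz\,(P_-^2+Q_-^2)\,dT'\le C\,{\cal E}(0).\label{bound}
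\end{equation}
The constant does not depend on $\ell$, so the bound can be summed over multipoles.

For odd parity we take $\varepsilon=0$ and put $\phi=F_\pm\Psi_\pm$ on the wall. Equation (\ref{odd}) gives $[\partial_\nu\Psi]=\Delta\phi/z$, so the wall contributes $-\Delta\phi\phi_T/z$ to $E_T$. The energy ${\cal E}=E+\Delta\phi^2/2z$ is again positive because $\Delta>0$. It obeys ${\cal E}_T\le(|z_T|/z+C){\cal E}$, and Eq.~(\ref{bound}) follows.

The factor $1/r$ in Eq.~(\ref{bound}) reflects the conformal rescaling, and its meaning is seen in physical quantities. The perturbed radial tidal field on the inner face of the wall is proportional to $\Psi_-/r^3$, so it decays at least as fast as $r^{-5/2}$. For the shape of the wall, Eq.~(\ref{p}) gives
\[
2\Delta p=z_Tv+Lzj/2-\Delta Q_-+y_+[Q].
\]
Equation (\ref{bound}) bounds $z^2v^2$, $z^2Lj^2$ and $\varepsilon\int z^2Q_-^2d\tau$. For every $\tau_1\ge0$ we therefore have
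\begin{equation}
\int_{\tau_1}^{\tau_1+r_0}\Big(\frac{\pi_\pm}{r}\Big)^2d\tau\le CL\,{\cal E}(0).\label{shape}
\end{equation}
The relative distortion of the bubble stays bounded in the mean for all time, as it does for an ordinary true vacuum bubble \cite{gv}.

The multipoles $\ell\le1$ contain no gravitational waves. By Birkhoff's theorem, $\ell=0$ only shifts $M$ and the origin of time. An odd dipole is an exterior angular momentum, and $[F\delta K^\tau{}_A]=0$ forces it to vanish.

An even dipole is a displacement of the wall within the unperturbed interior. Subtract the contracted Gauss equations of the two sides and eliminate $K_+$ by Eq.~(\ref{junc}). On linearization this gives a second order ordinary differential equation for $\pi_-$, with leading coefficient proportional to $\Delta$. For $M>0$ its solutions are generated by the two Killing fields of de Sitter space that belong to this harmonic, so they are trivial. These two are independent, because an isometry that preserves the wall must preserve $\Delta(r)$, and hence $r$. For $M=0$ the equation is $(\Box_\gamma+3/r_0^2)(\pi_-Y)=0$, and both dipole solutions have bounded $\pi_-/r$. This completes the proof of (iv).

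\section{Summary and Discussions}

We have shown that a nonminimal coupling allows thin-wall false vacuum bubbles that are both nonsingular and stable. In Secs.~2 and 3 the perturbed junction conditions were reduced to a single wall equation. The sign of the wall energy is that of $\Delta=x_-/F_--x_+/F_+$, whereas the tension is proportional to $F_-x_--F_+x_+$. The two signs agree in Einstein gravity, but they can differ when the Planck mass jumps. The bubbles of Ref.~\cite{source} have positive tension and a ghost. Those obeying (\ref{cond}), on the branch (\ref{branch}), have negative tension and no ghost.

In Sec.~4 the allowed masses were found to be exactly $0\le M<M_c$. Lighter bubbles have superluminal ripples, and heavier ones do not bounce. With an asymptotically flat exterior, each allowed bubble contains an inflating region larger than its own horizon, and yet the spacetime is geodesically complete. In Sec.~5 these bubbles were shown to be linearly stable.

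Our stability result is linear. It does not cover an anti-de Sitter exterior, where boundary conditions at infinity enter, although the ghost criterion does apply there. Like Ref.~\cite{source}, we have taken the thin-wall action as the definition of the model. A smooth canonical scalar with $F>0$ obeys the null energy condition in the Einstein frame, so the argument of Ref.~\cite{fg} applies to it in that frame. A wall of finite thickness with the properties found here would need further interactions, and we have not constructed one. The condition (\ref{cond}) specifies the tension and the jump in the Planck mass that such a construction has to produce.

\end{document}
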